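\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Farthest points on most Alexandrov spaces\\ of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on most compact $n$-dimensional Alexandrov spaces without boundary and with curvature at least $\kappa\neq0$, in the sense of Baire categories, most points have a unique farthest point $y$. They are joined to it by exactly $r+1$ segments, where $\R^r$ is the Euclidean factor of the tangent cone at $y$; on most smoothable spaces this number is $n+1$. We also prove that, typically, no point has more than $n+1$ farthest points and most points are interior to no segment.
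\end{abstract}

{\small Math. Subj. Classification (2020): 53C45, 53C23, 54E52}

\section{Introduction}

Throughout, $n\geq2$ is an integer and $\A^n(\kappa)$ is the set of compact $n$-dimensional Alexandrov spaces without boundary whose curvature is at least $\kappa$, equipped with the Gromov-Hausdorff distance. It contains the set $\mathcal{R}^n(\kappa)$ of closed Riemannian $n$-manifolds of sectional curvature greater than $\kappa$. We write $\Sm^n(\kappa)$ for the closure of $\mathcal{R}^n(\kappa)$ in $\A^n(\kappa)$, and call its elements \emph{smoothable}. The letter $\B$ stands for any one of the spaces
\[
\A^n(\kappa)\ \text{ with }\kappa\neq0,\qquad\Sm^n(\kappa)\ \text{ with }\kappa\in\R.
\]
These are Baire spaces. A property holds for \emph{most} elements of a Baire space, or is \emph{typical}, if it fails only on a meager set.

\medskip

Questions of H. Steinhaus \cite[A35]{CFG} led T. Zamfirescu to prove that, on most convex surfaces, most points have one farthest point and are joined to it by three segments \cite{Z2}. J. Rouyer and C. V\^{\i}lcu \cite{RV} obtained the same conclusion for Alexandrov surfaces, that is, for $\B$ with $n=2$. For typical Riemannian metrics, Rouyer \cite{Rou} had proved uniqueness at most points in all dimensions, and the upper bound of three segments in dimension two. Another theorem of Zamfirescu \cite{Z1} says that most points of most convex hypersurfaces are \emph{endpoints}, interior to no segment. It was carried over to Alexandrov surfaces by K. Adiprasito and Zamfirescu \cite{AZ}; see \cite{IRV} for further typical properties.

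The results on Alexandrov surfaces rest on two tools: approximation by Riemannian or polyhedral surfaces, and cutting and gluing along segments. Neither is available for $n\geq3$. Segments no longer separate, and $\A^n(\kappa)$ has non-empty open subsets containing no manifold at all. We know of no earlier counterpart of these results in higher dimensions.

\medskip

Here we treat all dimensions. Define the \emph{rank} $\rk(y)$ of a point $y$ as the largest $r$ for which the tangent cone at $y$ splits off a factor $\R^r$. We prove that most $A\in\B$ have the following properties.

\begin{itemize}
\item Most points of $A$ are endpoints (Theorem \ref{Tend}).
\item Most points, and almost all points, have a unique farthest point. The points with more than $k$ farthest points form a set of Hausdorff dimension at most $n-k$, and no point has more than $n+1$ (Theorem \ref{Tfar}).
\item Any two points are joined by at most $2n+1$ segments (Theorem \ref{Tup}).
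\item Most points are joined to their farthest point $y$ by exactly $\rk(y)+1$ segments. If $\B=\Sm^n(\kappa)$, this number is $n+1$ (Theorem \ref{Tseg}).
\end{itemize}

The last statement is the main one. The rank cannot be replaced by $n$ in it: for $n\geq3$ there is an open set of spaces in $\A^n(1)$, each with an open set of points whose farthest point has rank zero (Remark \ref{Rzero}). The bounds of Theorem \ref{Tfar} are attained for $n\geq3$ (Remark \ref{Rsharp}). The space $\A^n(0)$ has to be left out because flat tori form an open subset of it. They have no endpoints, and on a typical flat $2$-torus every point has two farthest points \cite{RVf}.

Our method is to deform a space rather than approximate it by a nicer one. We realize $A$ as a strictly convex hypersurface in a warped product, and move this hypersurface by a semiconcave function. The result is again an Alexandrov space, by N. Lebedeva's recent proof of the boundary conjecture \cite{Leb}. This preprint is used only in Lemma \ref{Ldef}, and the results for $\Sm^n(\kappa)$ do not depend on it. Graphs of concave functions were considered in connection with the boundary conjecture by A. Petrunin \cite[\S9]{Pet}, and were used by Lebedeva and P. Vorobyeva \cite{LV} to deform polyhedral spaces with boundary. Our upper bounds come from a count of parameters, close in spirit to that of P. Bernard and G. Contreras \cite{BC} for minimizing measures. The lower bound comes from a deformation that splits the segments arriving at a farthest point, and whose blow-up can be solved explicitly.

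Section \ref{Spre} collects the prerequisites. Section \ref{Sdef} constructs the deformations and applies them to endpoints. Farthest points are counted in Section \ref{Sfar}. Section \ref{Smod} analyses the blow-up, which is then used in Section \ref{Sseg} to count segments.

\section{Alexandrov spaces\label{Spre}}

The facts recalled without reference are in \cite{BGP}, \cite{BBI}, \cite{Pet}. In auxiliary statements, Alexandrov spaces are complete and finite-dimensional, but need not be compact.

A \emph{segment} is a shortest path. We put $\rho_x=d(x,\cdot)$ and let $F_x$ be the set of global maxima of $\rho_x$, the \emph{farthest points} from $x$. Segments do not branch. Hence distinct segments between two points have distinct midpoints, and a proper subarc of a segment is the only segment between its ends. Under Gromov-Hausdorff convergence with a common lower curvature bound, segments subconverge to segments and angles are lower semicontinuous. For compact spaces, limits of farthest points are farthest points.

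The space of directions at $y$ is $\Sigma_y$. The tangent cone $T_y$ is the Euclidean cone over $\Sigma_y$, with its usual norm and scalar product. A function $f$ is \emph{$\lambda$-concave} if $f(\gamma(t))-\lambda t^2/2$ is concave along every unit speed segment $\gamma$ in its domain. By \emph{semiconcave} we mean Lipschitz and $\lambda$-concave for some $\lambda$. For such $f$, the functions $(f-f(y))/\tau$ on $\tau^{-1}A$ converge, as $\tau\to0$, to the differential $d_yf:T_y\to\R$. The first variation formula reads $d_y\rho_x=\min_\xi(-\langle\xi,\cdot\rangle)$, where $\xi$ runs over the directions of the segments from $y$ to $x$.

For a unit vector $\xi$ in a non-negatively curved cone, $-\langle\xi,\cdot\rangle$ is a Busemann function. It is concave and $1$-Lipschitz, and every point is the origin of a ray along which it decreases at unit rate.

A finite family of segments or rays issuing from $y$ is \emph{critical} if no direction at $y$ makes an obtuse angle with all of them. By semicontinuity of angles, a limit of critical families with at most $m$ members, of lengths bounded away from zero, is critical. If $y\in F_x$ is joined to $x$ by finitely many segments, they form a critical family.

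The point $y$ is \emph{$(m,\theta)$-strained} if $\Sigma_y$ contains $m$ pairs of directions, with distances greater than $\pi-\theta$ within each pair and greater than $\pi/2-\theta$ between members of different pairs. This is an open condition under pointed convergence. One has $\rk(y)\geq m$ if and only if $y$ is $(m,\theta)$-strained for all $\theta>0$. So the set $\{\rk\leq j\}$ is $\sigma$-compact. Its Hausdorff dimension is at most $j$ \cite[\S10]{BGP}.

\begin{lemma}[Perel'man \cite{Per}; see \cite{Kap}]\label{Lstab}
If compact $n$-dimensional Alexandrov spaces $A_j$ with curvature at least $\kappa$ converge to an $n$-dimensional space $A$, then for large $j$ there are homeomorphisms $A\to A_j$ whose distortions tend to $0$. Every point has a neighborhood homeomorphic to its tangent cone, and homeomorphisms preserve the boundary.
\end{lemma}

Thus $\A^n(\kappa)$ is open in the complete space of compact Alexandrov spaces with curvature at least $\kappa$ and dimension at most $n$. Consequently $\B$ is a Baire space.

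\begin{lemma}[Lebedeva \cite{Leb}]\label{Lbd}
Let $P$ be an Alexandrov space with curvature at least $\kappa$ and dimension at least $3$. Then every component of its boundary, with the intrinsic metric, is an Alexandrov space with curvature at least $\kappa$.
\end{lemma}

\begin{lemma}[{Perel'man; see \cite[Theorem 7.1.1]{Pet}}]\label{Lconc}
For any $\xi\in\Sigma_y$ there are concave Lipschitz functions, each defined on some neighborhood of $y$, whose differentials at $y$ are arbitrarily close to $-\langle\xi,\cdot\rangle$ on $\Sigma_y$.
\end{lemma}

In a space without boundary, the Lipschitz constant of a concave Lipschitz function on a ball is controlled by its oscillation on a larger concentric ball. Indeed, infinite quasigeodesics start in every direction, and the function is concave along them \cite[\S5]{Pet}.

Let $\B_*$ be the space of pairs $(A,x)$ with $A\in\B$ and $x\in A$, up to pointed isometry, with the pointed Gromov-Hausdorff distance. The following is a version of the Kuratowski-Ulam theorem.

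\begin{lemma}\label{LKU}
If $\mathcal{N}\subset\B_*$ is closed and nowhere dense then, for most $A\in\B$, the set $\{x\in A:(A,x)\in\mathcal{N}\}$ is closed and nowhere dense.
\end{lemma}

\begin{proof}
The projection $p:\B_*\to\B$ is continuous and open. Let $\{\mathcal{V}_k\}$ be a countable base of $\B_*$. The set $p(\mathcal{V}_k)\setminus p(\mathcal{V}_k\setminus\mathcal{N})$ lies in the boundary of the open set $p(\mathcal{V}_k\setminus\mathcal{N})$, so it is nowhere dense. Suppose that $A$ avoids all these differences, and let $x\in A$. Then there are $x_j\in A$ with $(A,x_j)\notin\mathcal{N}$ and $(A,x_j)\to(A,x)$. We may assume $x_j\to x'$. Some isometry of $A$ sends $x'$ to $x$, and the images of the $x_j$ tend to $x$.
\end{proof}

\section{Deformations\label{Sdef}}

Put $\B^\circ=\bigcup_{\kappa'>\kappa}\A^n(\kappa')$ if $\B=\A^n(\kappa)$, and $\B^\circ=\mathcal{R}^n(\kappa)$ if $\B=\Sm^n(\kappa)$. This set is dense in $\B$; in the first case one uses homotheties and $\kappa\neq0$. The three lemmas of this section allow us to deform the elements of $\B^\circ$. Their first consequence is the following.

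\begin{theorem}\label{Tend}
On most $A\in\B$, most points are endpoints.
\end{theorem}

Given Lipschitz functions $u$ and $\Omega$ on an Alexandrov space, with $1/2\leq\Omega\leq2$, we measure Lipschitz curves by
\begin{equation}\label{Elen}
L(\gamma)=\int\Big((u\circ\gamma)'^{\,2}+\Omega(\gamma)^2|\gamma'|^2\Big)^{1/2}dt.
\end{equation}
The resulting length metric is bi-Lipschitz equivalent to the original one.

\begin{lemma}\label{Lconv}
Let $X_j\to X$ be pointed Alexandrov spaces with a common lower curvature bound. Let $u_j,\Omega_j$ be uniformly Lipschitz functions on $X_j$ converging to $u,\Omega$, with $1/2\leq\Omega_j\leq2$ and all $u_j$ $\lambda$-concave. Then the length metrics $D_j$ and $D$ given by (\ref{Elen}) satisfy $D_j(a_j,b_j)\to D(a,b)$ whenever $a_j\to a$ and $b_j\to b$.
\end{lemma}

\begin{proof}
The length (\ref{Elen}) is the supremum, over partitions of $\gamma$, of the sums of $((\Delta u)^2+(\min\Omega)^2d^2)^{1/2}$ over the pieces, where $d$ is the distance between the ends of a piece. So it is lower semicontinuous, and $\liminf D_j\geq D$.

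If segments $\sigma_j\subset X_j$ converge to $\sigma$, then $L_j(\sigma_j)\to L(\sigma)$. Indeed, uniform convergence of $\lambda$-concave functions of one variable implies convergence of their derivatives almost everywhere. Each half of a segment of $X$ is the only segment between its ends, hence is such a limit. Therefore $\limsup D_j\leq D'$, where $D'$ is the infimum of $L$ over broken segments.

It remains to see that $D'\leq D$. Let $\gamma$ be a unit speed curve in $X$. For almost every $t$, the function $u\circ\gamma$ is differentiable at $t$ and $d(\gamma(t-\tau),\gamma(t+\tau))=2\tau+o(\tau)$ \cite[\S2.7]{BBI}. In $\tau^{-1}X$, the arcs $\gamma|_{[t-\tau,t+\tau]}$ subconverge to a segment of $T_{\gamma(t)}$, along which the differential of $u$ is affine with slope $(u\circ\gamma)'(t)$. Segments from $\gamma(t)$ to $\gamma(t+\tau)$ converge to its second half. By the previous paragraph, $\limsup_{\tau\to0}D'(\gamma(t),\gamma(t+\tau))/\tau$ is at most the integrand of (\ref{Elen}). Integrating the derivative of the Lipschitz function $D'(\gamma(0),\gamma(t))$ gives $D'\leq D$.
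\end{proof}

Call $u:A\to\R$ \emph{$\delta$-small} if it is $\delta$-Lipschitz and $\delta$-concave, and $|u|\leq\delta$.

\begin{lemma}\label{Ldef}
For each $A\in\B^\circ$ there are $\delta>0$ and a smooth function $\omega:[-\delta,\delta]\to[3/4,4/3]$, with $\omega(0)=1$ and $\omega'>0$, such that the following holds. For a $\delta$-small function $u$, let $d_u$ be the metric given by (\ref{Elen}) with $\Omega=\omega\circ u$. Then $A_u=(A,d_u)$ belongs to $\B$. If $A\in\mathcal{R}^n(\kappa)$ and $u$ is smooth, then $A_u\in\mathcal{R}^n(\kappa)$.
\end{lemma}

\begin{proof}
Choose $\kappa'>\kappa$, $\kappa'\neq0$, strictly below some lower curvature bound of $A$. After rescaling we may assume $\kappa'=\pm1$; if $\kappa'=1$ then $\operatorname{diam}A<\pi$. Let $(I,\mathrm{cs},\mathrm{tn})$ be $([-\frac\pi2,\frac\pi2],\cos,\tan)$ if $\kappa'=1$, and $(\R,\cosh,\tanh)$ if $\kappa'=-1$. The warped product $X=I\times_{\mathrm{cs}}A$ has curvature at least $\kappa'$ and no boundary \cite{BGP}, \cite{AB}. Fix $t_0$ with $\kappa't_0<0$, so close to $0$ that $c=\mathrm{cs}(t_0)$ satisfies $\kappa'c^2>\kappa$. Put
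\[
\omega(t)=\mathrm{cs}(t_0+ct)/c,\qquad P=\{(t,z)\in X:t\leq t_0+cu(z)\}.
\]

We claim that $P$ is convex if $\delta$ is small. Over a segment of $A$, parametrized by arclength $s$, lies an isometrically embedded strip of constant curvature $\kappa'$. Its non-vertical geodesics are the graphs $t(s)$ for which $Y=\mathrm{tn}\,t$ solves $Y''+\kappa'Y=0$. Since $\kappa'\,\mathrm{tn}\,t_0<0$, the function $Y_u=\mathrm{tn}(t_0+cu)$ satisfies $Y_u''+\kappa'Y_u\leq0$ along the segment, for small $\delta$. By Sturm comparison, if $Y\leq Y_u$ at both ends then $Y\leq Y_u$ throughout. This proves the claim.

So $P$ is an $(n+1)$-dimensional Alexandrov space with curvature at least $\kappa'$. Its boundary coincides with its topological frontier in $X$ \cite{KZ}, which is the graph of $t_0+cu$. With its intrinsic metric, this graph is $cA_u$. By Lemma \ref{Lbd}, $A_u$ has curvature at least $\kappa'c^2>\kappa$. Being bi-Lipschitz homeomorphic to $A$, it lies in $\A^n(\kappa)$.

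Let now $A$ be Riemannian. For smooth $u$, the Gauss equation replaces Lemma \ref{Lbd} and gives $A_u\in\mathcal{R}^n(\kappa)$. Any $\delta/2$-small function $u$ is a uniform limit of smooth $\delta$-small functions \cite{GW}, so $A_u\in\Sm^n(\kappa)$ by Lemma \ref{Lconv}; compare \cite{AKP}. It remains to halve $\delta$.
\end{proof}

Notice that the identity $A\to A_u$ is $(1+O(\delta'))$-bi-Lipschitz if $u$ is $\delta'$-small.

\begin{lemma}\label{Ldiff}
Let $A\in\A^n(\kappa)$, $y\in A$, and let $E\subset\Sigma_y$ be closed and non-empty. There is a semiconcave function $\ell:A\to\R$ with $\ell(y)=0$ and $d_y\ell=\min_{\xi\in E}(-\langle\xi,\cdot\rangle)$.
\end{lemma}

\begin{proof}
Call this minimum $g$; for $E=\Sigma_y$ it is $-|\cdot|$. Taking finite minima and positive combinations of the functions in Lemma \ref{Lconc}, we find concave functions $g_k$ ($k\geq0$) near $y$, with $g_k(y)=0$ and $|d_yg_k-g+4^{-k}|<\frac12 4^{-k}$ on $\Sigma_y$. Then $d_yg_k<d_yg_{k+1}<g$ on $\Sigma_y$.

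Let $\log z\in T_y$ be the vector of length $d(y,z)$ tangent to a chosen segment from $y$ to $z$. Choose radii $r_k\downarrow0$ such that $g_k$ is concave on $B(y,2r_k)$ and, for $k\geq1$,
\[
g_{k-1}<g_k<g\circ\log\quad\text{on }\bar B(y,r_k)\setminus\{y\}.
\]
Choose $0<c_k\leq4^{-k}r_{k+1}$ with $c_k<g_{k+1}-g_k$ on the sphere of radius $r_{k+1}$ about $y$. On $B(y,r_0)$ put
\[
\ell_N(z)=\min\{g_k(z)+c_k:\ k\leq N,\ d(y,z)<r_k\}.
\]
Near the sphere of radius $r_{k+1}$, the term of index $k+1$ exceeds that of index $k$. So $\ell_N$ is locally a minimum of concave functions, hence concave. As $g_0\leq\ell_N\leq g_0+c_0$, the $\ell_N$ are uniformly Lipschitz near $y$. There they decrease to a concave Lipschitz function $\ell_\infty$ with $\ell_\infty(y)=0$.

For each $k$ we have $\ell_\infty\geq g_k$ near $y$, so $d_y\ell_\infty\geq g$. If $r_{k+1}\leq d(y,z)<r_k$ and $k\geq1$, then $\ell_\infty(z)\leq g(\log z)+4^{-k}d(y,z)$, so $d_y\ell_\infty\leq g$. Finally, for large $\Lambda$, the function $\ell=\min(\ell_\infty+\Lambda\rho_y^2,1)$ equals $1$ on an annulus around $y$, and we extend it by $1$ outside.
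\end{proof}

\begin{proof}[Proof of Theorem \ref{Tend}]
The set $\mathcal{N}_k$ of pairs $(A,y)\in\B_*$ such that $y$ is the midpoint of a segment of length $1/k$ is closed. Let $A\in\B^\circ$ and $y\in A$, and take $\ell$ from Lemma \ref{Ldiff} with $d_y\ell=-|\cdot|$. For small $\eps>0$ we have $A_{\eps\ell}\in\B$. By Lemma \ref{Lconv}, its tangent cone at $y$ is $T_y$ with the line element $(1+\eps^2)dr^2+r^2d\xi^2$. This is the cone over $(1+\eps^2)^{-1/2}\Sigma_y$, a space of diameter less than $\pi$. So $y$ is an endpoint of $A_{\eps\ell}$. Hence $\mathcal{N}_k$ is nowhere dense, and Lemma \ref{LKU} applies.
\end{proof}

\section{Typical number of farthest points\label{Sfar}}

From now on, $\dim$ denotes Hausdorff dimension.

\begin{theorem}\label{Tfar}
On most $A\in\B$, every point has at most $n+1$ farthest points, and
\[
\dim\{x\in A:\#F_x>k\}\leq n-k\qquad(1\leq k\leq n).
\]
In particular, most points and almost all points of $A$ have exactly one farthest point.
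\end{theorem}

Farthest points and segments can be counted by the same argument, so we introduce two compact sets. Let $T_k(A,\eps)$ consist of the points $x\in A$ having $k+1$ farthest points at mutual distances at least $\eps$. Let $Q_k(A,\eps)$ consist of the pairs $(x,y)\in A\times A$ joined by $k+1$ segments whose midpoints are at mutual distances at least $\eps$. Both conditions pass to Gromov-Hausdorff limits.

\begin{lemma}\label{Ltr}
Let $A\in\B^\circ$ and $\eps>0$. There are $\delta_1>0$ and semiconcave functions $f_0,\dots,f_N$, smooth if $A$ is Riemannian, such that the spaces $A_a=A_{\sum a_jf_j}$, for $a\in[0,\delta_1]^{N+1}$, belong to $\B$ and have the following property. For each $k\geq1$, each compact $E\subset A$ and almost every $a$, the set $E\cap T_k(A_a,\eps)$ is empty if $\dim E<k$, and has dimension at most $\dim E-k$ otherwise. The same holds for compact $E\subset A\times A$ and $E\cap Q_k(A_a,\eps)$.
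\end{lemma}

\begin{proof}
All balls refer to the metric $d$ of $A$. Fix $r\leq\eps/100$, with $3r$ less than the injectivity radius if $A$ is Riemannian. Let $p_0,\dots,p_N$ be an $r$-net. Put $f_j=\chi\circ\rho_{p_j}$, where $\chi$ is smooth and non-decreasing, equal to $-1$ on $[0,2r]$ and to $0$ on $[3r,\infty)$. Write $L_a$ and $d_a$ for length and distance in $A_a$, and $|a|$ for the maximum norm.

Along a unit speed curve, the integrand of $L_a$ has bounded second derivatives with respect to $a$, and its gradient at $a=0$ is $(\omega'(0)f_j)_j$. Put $c=\omega'(0)r$. For small $\delta_1$ we thus have $A_a\in\B$, $d/2\leq d_a\leq2d$, $|d_a-d|\leq r$, and
\begin{equation}\label{Elin}
\Big|L_a(\gamma)-L_{a'}(\gamma)-\omega'(0)\sum_j(a_j-a_j')\int_\gamma f_j\Big|\leq\frac c3|a-a'|
\end{equation}
for all curves $\gamma$ of $d$-length at most $4\operatorname{diam}A$. These include the segments of all $A_a$.

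In the case of $T_k$, let $e=x$ and $\Phi(a,e)=\max d_a(x,\cdot)$, and call the farthest points from $x$ in $A_a$ \emph{marked}. In the case of $Q_k$, let $e=(x,y)$ and $\Phi(a,e)=d_a(x,y)$, and call the midpoints between $x$ and $y$ in $A_a$ marked. Let $|ee'|$ be $d(x,x')$, respectively $d(x,x')+d(y,y')$.

There are finitely many $(k+1)$-tuples of points of the net with mutual distances at least $\eps-3r$, and it is enough to deal with one of them, say $p_0,\dots,p_k$. Let $Z$ be the compact set of those $(a,e)$, with $e\in E$, that have marked points $z_i\in\bar B(p_i,r)$ for $i=0,\dots,k$.

Take $(a,e),(a',e')\in Z$ with $|ee'|\leq r$ and marked points $z_i,z_i'$. Let $\gamma_i$ be a $d_{a'}$-segment from $x'$ to $z_i$ in the first case, and the $d_{a'}$-segment from $x'$ to $y'$ through $z_i'$ in the second. In both cases $L_{a'}(\gamma_i)\leq\Phi(a',e')$ and $\Phi(a,e)\leq2|ee'|+L_a(\gamma_i)$, so
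\begin{equation}\label{EPhi}
\Phi(a,e)-\Phi(a',e')\leq2|ee'|+L_a(\gamma_i)-L_{a'}(\gamma_i).
\end{equation}
Moreover $L_{a'}(\gamma_i)\geq\Phi(a',e')-6r\geq4r$, and $\gamma_i$ meets $\bar B(p_i,r)$. Hence $\int_{\gamma_i}f_i\leq-r$.

We claim that $\int_{\gamma_i}f_j=0$ for $j\leq k$, $j\neq i$. Otherwise $\gamma_i$ contains a point $q\in B(p_j,3r)$. Then $d_{a'}(q,z_j')\leq5r$, while the $d_{a'}$-distance from $q$ to $\bar B(p_i,r)$ is at least $\eps-8r$. In the first case we get $L_{a'}(\gamma_i)\geq\Phi(a',e')+\eps-13r$, which is too large. In the second case $d_{a'}(x',q)$ is within $5r$ of $\Phi(a',e')/2$, so $d_{a'}(q,z_i')\leq5r$, which is too small.

Assume now that $a$ and $a'$ differ only in the coordinates $1,\dots,k$. Exchanging the two pairs if necessary, let $|a-a'|=a_i-a_i'$ with $1\leq i\leq k$. Apply (\ref{Elin}) and (\ref{EPhi}) with the index $i$, and then with the index $0$ and the pairs exchanged:
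\begin{align*}
\Phi(a,e)-\Phi(a',e')&\leq2|ee'|-\tfrac{2c}3|a-a'|,\\
\Phi(a',e')-\Phi(a,e)&\leq2|ee'|+\tfrac c3|a-a'|.
\end{align*}
The sum gives $|a-a'|\leq12|ee'|/c$.

So, once the other coordinates of $a$ are frozen, $Z$ is the graph of a Lipschitz map from a compact subset of $E$ to $\R^k$. If $\dim E<k$, its image has measure zero. Otherwise, by Eilenberg's inequality \cite[2.10.25]{Fed}, for every $s>\dim E-k$ almost every fiber has zero $s$-dimensional measure. We conclude by Fubini's theorem. It applies because the $s$-dimensional Hausdorff content of $\{e:(a,e)\in Z\}$ is upper semicontinuous in $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tfar}]
Fix $k\leq n$ and rational numbers $s>n-k$ and $\eps,\eta>0$. Consider the set of those $A\in\B$ for which $T_k(A,\eps)$ is covered by finitely many open balls whose radii satisfy $\sum r_i^s<\eta$. It is open, because limits of points of $T_k(A_j,\eps)$ lie in $T_k(A,\eps)$ when $A_j\to A$. It is dense by Lemma \ref{Ltr} with $E=A$. For the same reasons, the condition $T_{n+1}(A,\eps)=\varnothing$ is open and dense.

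A space satisfying these countably many conditions obeys the stated bounds. In it, the closed sets $T_1(A,\eps)$ have measure zero, so they are also nowhere dense.
\end{proof}

\begin{remark}\label{Rsharp}
For $n\geq3$ there is a non-empty open subset of $\A^n(\kappa)$ on which, for each $k\leq n$, the set $\{x:\#F_x>k\}$ is non-empty and has dimension at least $n-k$.
\end{remark}

To see this, let $A$ be the double of a small regular spherical $n$-simplex, rescaled to lie in $\A^n(\kappa)$. Let $v_0,\dots,v_n$ be its vertices, $R$ its circumradius, and $o,o'$ the centers of the two sheets. The convex bipyramids with apices $o,o'$ over the facets cover $A$. Each of them lies in a ball of radius $R$ about $o$ and touches the boundary sphere only at vertices $v_i$, because the distance between its apices is close to $2R/n<R$. Hence $F_o=\{v_0,\dots,v_n\}$, and every direction at $v_i$ makes an acute angle with the segment to $o$. By hinge comparison there are disjoint closed balls $U_i$ about $v_i$ such that $\max_{U_i}\rho_x=d(x,v_i)$ for all $x$ near $o$.

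On a space close to $A$, identified with $A$ by Lemma \ref{Lstab}, put $R_i(x)=\max_{U_i}\rho_x$. On a small ball about $o$ we have $\max\rho_x=\max_iR_i(x)$. There the Lipschitz map $(R_i-R_0)_{i=1}^n$ is uniformly close to a chart centered at $o$, so its image contains a neighborhood of $0$. The preimage of $\{t\in\R^n:t_1=\dots=t_k=0,\ t_j\leq0\text{ for }j>k\}$ is therefore non-empty and of dimension at least $n-k$. Its points have more than $k$ farthest points.

\section{Two lemmas on cones\label{Smod}}

This section describes the blow-up of the deformation used in Section \ref{Sseg}. Fix $0<e\leq1$ and put $\mu=\sqrt{1+e^2}$. Let $Y$ be a non-negatively curved Euclidean cone. Let $h,\phi:Y\to\R$ be concave, $h$ being $1$-Lipschitz and $\phi$ being $\frac12$-Lipschitz. Put $g=\min(h,\phi)$, and let $Y_g$ be $Y$ with the length metric (\ref{Elen}) for $u=eg$ and $\Omega=1$.

A \emph{potential} for $(h,\phi)$ is a $1$-Lipschitz function $b$ on $Y_g$ such that
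\[
\mu g\leq b\leq\mu h,
\]
and such that every point is the origin of a \emph{descending ray}. By this we mean a unit speed ray of $Y_g$ along which $b$ decreases at unit rate.

\begin{lemma}\label{Lcomp}
Let $b$ and $b'$ be potentials for $(h,\phi)$ and $(h',\phi')$. Suppose that $h-\phi$ and $h'-\phi'$ are at most $K>0$ at a point $z$. Suppose also that, on the ball $\bar B(z,5K)$ of $Y$, we have $h=h'$ and $|\phi-\phi'|\leq\eta$, and $\phi-\phi'$ is $\eta$-Lipschitz. Then $|b(z)-b'(z)|\leq(5K+2)\eta$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a descending ray of $b'$ from $z$. As long as $h'>\phi'$ at $\gamma(t)$, we have
\[
\mu\big(\phi'(z)-t/2\big)\leq\mu\phi'(\gamma(t))\leq b'(z)-t\leq\mu h'(z)-t,
\]
so $t\leq\mu K/(1-\mu/2)<5K$. Hence there is a first time $t<5K$ at which $h\leq\max(\phi,\phi')$. Put $z'=\gamma(t)$.

Before that time $g=\phi$ and $g'=\phi'$ along $\gamma$, so this arc has length at most $(1+\eta)t$ in $Y_g$. At $z'$ we have $h\leq g'+\eta$, whence $b(z')\leq b'(z')+\mu\eta$. Thus
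\[
b(z)\leq b(z')+(1+\eta)t\leq b'(z)+(5K+2)\eta.
\]
The other inequality is symmetric.
\end{proof}

Now let $Y=\R\times W$, with points $(s,w)$, where $W$ is a non-negatively curved cone. Let $\xi_i$, $i\in I_0$, be finitely many unit vectors of $W$. Put $h_i=-\langle\xi_i,\cdot\rangle$ and $h_*=\min_{i\in I_0}h_i$; these functions depend only on $w$. For $0<q_-\leq q_+\leq1/4$ and $\lambda>0$, put
\[
\phi^\lambda(s,w)=\min(-q_+s,\,q_-s)-\lambda.
\]

\begin{lemma}\label{Lmod}
Assume that $h_*\leq0$, and that any family of fewer than $m$ of the $\xi_i$ makes obtuse angles with a common unit vector of $W$. Fix $e$ and $q_+$. If $q_-$ is small enough, there is $M>0$ such that each pair $(h_*,\phi^\lambda)$ has a potential $b^\lambda$ with the following properties:
\begin{enumerate}
\item[(i)] $b^\lambda$ attains its maximum, which equals $-M\lambda$;
\item[(ii)] at a maximum point of $b^\lambda$, no family of at most $m$ descending rays is critical.
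\end{enumerate}
\end{lemma}

\begin{proof}
For $\pm s\geq0$ put $\sigma=(1+e^2q_\pm^2)^{1/2}s$ and $k_\pm=q_\pm(1+e^2q_\pm^2)^{-1/2}$, so that $\phi^\lambda=-\lambda-k_\pm|\sigma|$. On the open set $U=\{h_*>\phi^\lambda\}$, the space $Y_g$ is locally the metric product $\R\times W$ in the coordinates $(\sigma,w)$. By the intermediate value theorem there are $\alpha_\pm\in(0,\pi/2)$ with
\[
\sin\alpha_\pm=k_\pm(\mu-\cos\alpha_\pm).
\]
The angle $\alpha_+$ is chosen independently of $q_-$, and $\alpha_-\to0$ as $q_-\to0$. Put
\[
H=h_*+\lambda,\qquad B_\pm=H\cos\alpha_\pm\mp\sigma\sin\alpha_\pm,
\]
\[
b^\lambda=\min(B_+,B_-)-\mu\lambda\ \text{ on }U,\qquad b^\lambda=\mu h_*\ \text{ off }U.
\]

We first check that $b^\lambda$ is a potential. At a point of $U$ with $\sigma\geq0$ we have $H+k_+\sigma>0$, $B_-\geq-\mu k_+\sigma$, and
\[
B_+=\mu H-(\mu-\cos\alpha_+)(H+k_+\sigma)=-\mu k_+\sigma+(H+k_+\sigma)\cos\alpha_+.
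\]
The case $\sigma\leq0$ is symmetric. So $\mu g\leq b^\lambda\leq\mu h_*$ everywhere, which also shows that $b^\lambda$ is continuous across $\partial U$. Along a unit speed curve of $Y_g$, its derivative has absolute value at most $1$ almost everywhere. In $U$ this is the Cauchy-Schwarz inequality; off $U$ it holds because $g=h_*$ and $h_*$ is $1$-Lipschitz on $Y$.

Every point of $W$ is the origin of a ray along which $h_*$ decreases at unit rate. Off $U$, we follow such a ray with $s$ constant. This curve stays off $U$ and, parametrized by arclength in $Y_g$, is a descending ray. At a point of $U$ where $B_\pm$ realizes the minimum, we follow such a ray with speed $\cos\alpha_\pm$ and with $\sigma'=\pm\sin\alpha_\pm$ until we leave $U$, and then continue as before. So $b^\lambda$ is a potential.

(i) Off $U$ we have $b^\lambda\leq-\mu\lambda$. The convex combination of $B_+$ and $B_-$ that eliminates $\sigma$ is $\vartheta H$, where $\vartheta\in(0,1)$ depends only on $\alpha_\pm$. Since $H\leq\lambda$, the maximum of $b^\lambda$ is $-(\mu-\vartheta)\lambda$. It is attained exactly where $h_*=0$ and $B_+=B_-$. Such points exist, for $h_*$ vanishes at the tip of $W$, and they lie in $U$.

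(ii) Choose $\beta>0$ such that, for every non-empty $J\subset I_0$ with $\#J<m$, some unit vector $\nu\in W$ satisfies $h_i(\nu)\geq2\beta$ for all $i\in J$. Take $q_-$ so small that there is a number $\Theta$ with
\begin{equation}\label{ETheta}
\cot\alpha_+<\Theta<\beta\cot\alpha_-.
\end{equation}

Let $(\sigma_0,w_0)$ be a maximum point. Along a short initial piece of a descending ray, one of $B_\pm$ drops by the length of the piece; we say that the ray has the corresponding sign. By the equality case of the Cauchy-Schwarz inequality, its direction is
\[
(\pm\sin\alpha_\pm,\ \zeta\cos\alpha_\pm),
\]
where $\zeta$ is the direction of a segment from $w_0$ to a point $w_1$ with $h_*(w_1)=h_*(w_0)-d(w_0,w_1)$. Attach to the ray an index $i$ with $h_i(w_1)=h_*(w_1)$. Then $h_i\leq h_i(w_1)+\rho_{w_1}$, with equality at $w_0$. Hence $d_{w_0}h_i\leq-\langle\zeta,\cdot\rangle$.

Consider at most $m$ descending rays. If all have the same sign, one of the directions $(\mp1,0)$ makes obtuse angles with them. Otherwise, the indices of the rays of negative sign form a set $J$ with $\#J<m$. Take the corresponding $\nu$, and let $\nu'$ be the direction of a segment from $w_0$ to $t\nu$. For large $t$, concavity gives
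\[
d_{w_0}h_i(\nu')\geq\frac{h_i(t\nu)-h_i(w_0)}{d(w_0,t\nu)}\geq\beta\qquad(i\in J).
\]
So $\langle\zeta,\nu'\rangle\leq-\beta$ for the rays of negative sign. The scalar product of the vector $(-\Theta,\nu')$ with the direction of a ray is thus at most $\Theta\sin\alpha_--\beta\cos\alpha_-$ if the sign is negative. It is at most $-\Theta\sin\alpha_++\cos\alpha_+$ if the sign is positive. Both numbers are negative by (\ref{ETheta}), so the family is not critical.
\end{proof}

For $W=\R$ and two opposite vectors $\xi_i$, the lemma produces four rays, no two of which are opposite. A configuration of this kind is obtained by cutting and gluing in \cite[\S5]{RV}.

\section{Typical number of segments\label{Sseg}}

We prove upper bounds valid at every point $y$, and then show that the second of them is attained when $y$ is the farthest point.

\begin{theorem}\label{Tup}
On most $A\in\B$, any two points are joined by at most $2n+1$ segments, and most points $x$ are joined to every $y\in A$ by at most $\rk(y)+1$ segments.
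\end{theorem}

\begin{theorem}\label{Tseg}
On most $A\in\B$, most points $x$ are joined to their unique farthest point $y$ by exactly $\rk(y)+1$ segments. The projections of their directions to the Euclidean factor of $T_y$ are the vertices of a simplex with the origin in its interior. If $\B=\Sm^n(\kappa)$, then moreover $\rk(y)=n$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Tup}]
The condition $Q_{2n+1}(A,\eps)=\varnothing$ is open, and it is dense by Lemma \ref{Ltr} with $E=A\times A$. This gives the first assertion.

Let $\mathcal{N}(j,\theta,\eps)$ be the closed set of pairs $(A,x)\in\B_*$ such that $(x,y)\in Q_{j+1}(A,\eps)$ for some $y$ which is not $(j+1,\theta)$-strained. Take $A\in\B^\circ$, $x\in A$, and the family $A_a$ of Lemma \ref{Ltr}. The tangent cones of $A$ and $A_a$ at any point are related by a $(1+O(|a|))$-bi-Lipschitz map preserving the tips. So, for small $a$, all points of rank greater than $j$ in $A$ are $(j+1,\theta)$-strained in $A_a$.

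The set $\{x\}\times\{\rk\leq j\}$, with ranks taken in $A$, is a countable union of compact sets of dimension at most $j$. Hence it misses $Q_{j+1}(A_a,\eps)$ for almost every $a$. It follows that $\mathcal{N}(j,\theta,\eps)$ is nowhere dense. Apply Lemma \ref{LKU} for $0\leq j\leq n$ and rational $\theta,\eps>0$.
\end{proof}

Let $\Cr_m$ be the set of pairs $(A,x)\in\B_*$ such that some $y\in F_x$ is the origin of a critical family of at most $m$ segments to $x$. These sets are closed and increase with $m$, and $\Cr_0=\varnothing$. The next lemma is the main step.

\begin{lemma}\label{Lsplit}
Let $A\in\B^\circ$, and let $(A,x)$ be an interior point of $\Cr_m$ which is not in $\Cr_{m-1}$. Assume that $F_x=\{y\}$ and that there are finitely many segments from $y$ to $x$, with directions $\xi_i$. Then every unit vector $v$ of the Euclidean factor of $T_y$ satisfies $\langle\xi_i,v\rangle>0$ for some $i$.
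\end{lemma}

\begin{proof}
Suppose that $\langle\xi_i,v\rangle\leq0$ for all $i$. Write $Y=T_y=\R\times W$, with $s=\langle v,\cdot\rangle$. Put
\[
R=d(x,y),\qquad h=d_y\rho_x=\min_i(-\langle\xi_i,\cdot\rangle)\leq0.
\]
The set $I_0=\{i:\langle\xi_i,v\rangle=0\}$ is non-empty, because $h(v)\leq0$. Define $h_*$ from it as in Section \ref{Smod}. The other $\xi_i$ have negative $s$-coordinate, so there is $\beta_0>0$ such that
\begin{equation}\label{Econe}
h(s,w)=h_*(w)\quad\text{whenever }|w|\leq\beta_0s.
\end{equation}
In particular $h_*\leq0$. Since $(A,x)\notin\Cr_{m-1}$, any non-empty family of fewer than $m$ of the $\xi_i$, $i\in I_0$, makes obtuse angles with some vector of $Y$, hence with its component in $W$. So Lemma \ref{Lmod} applies.

\medskip
\textbf{Step 1:} \emph{the deformation.}
By Lemma \ref{Ldiff} there are semiconcave functions $\ell_+,\ell_-,\ell_0$ on $A$, vanishing at $y$, with differentials $-s$, $s$ and $-|w|$ respectively. Fix $q_+\leq1/4$ such that $q_+\ell_\pm$ are $\frac14$-Lipschitz. Fix a smooth convex function $\psi$, with $\psi=0$ on $(-\infty,R/4]$ and $\psi'=1$ on $[R/2,\infty)$.

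Let $q_-\in(0,q_+]$. Let $\eta\in(0,1/4]$ be such that $\eta\ell_0$ is $\frac14$-Lipschitz, and put $S=\eta^{-2}$. For $0<\tau\leq1/S$ and $0<\eps\leq1$, define
\begin{gather*}
\ell=\min\big(q_+(\ell_++\tau S),\ q_-(\ell_--\tau S)\big)+\eta\ell_0-\tau,\\
f=\min(\rho_x,\,R+\ell),\qquad u=\eps\,\psi\circ f.
\end{gather*}
The function $\ell$ is $\frac12$-Lipschitz. As $\psi$ is non-decreasing and vanishes near $0$, the function $u$ is $C\eps$-small, with $C$ independent of $q_-,\eta,\tau$. We can therefore fix $\eps$ so small that
\[
(A_u,x)\in\Cr_m\quad\text{for all }q_-,\ \eta,\ \tau.
\]
Put $\omega_0=\omega(\eps\psi(R))\geq1$ and $e=\eps/\omega_0$, and fix $q_-$ as in Lemma \ref{Lmod}. We shall let first $\tau$, and then $\eta$, tend to $0$.

\medskip
\textbf{Step 2:} \emph{distances from $x$.}
For $t\leq R$ put
\[
G(t)=\big(\eps^2\psi'(t)^2+\omega(\eps\psi(t))^2\big)^{1/2},\qquad\Gamma(t)=\int_0^tG.
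\]
The function $G$ is non-decreasing, $G\geq1$, and $G(R)=\omega_0\mu$. The function $f$ is $1$-Lipschitz, $f\leq\rho_x\leq R$, and $f(x)=0$ for small $\tau$. Along any curve, the integrand of (\ref{Elen}) is at least $G(f)|f'|$. Along a segment of $A$ from $x$, parametrized by arclength $t$, it is at most $G(f)\leq G(t)$. Therefore
\begin{equation}\label{Etent}
\Gamma(f(z))\leq d_u(x,z)\leq\Gamma(\rho_x(z))\qquad(z\in A).
\end{equation}

We improve the upper bound when $z$ is near $y$ and $\tau$ is small. Then $\Delta=\rho_x(z)-f(z)$ is small. Since $\rho_x-\ell$ is $\frac32$-Lipschitz, $f=R+\ell$ on the final piece, of length $2\Delta/3$, of a segment from $x$ to $z$. On this piece $|f'|\leq1/2$ and $t\geq R/2$, so the integrand is at most
\[
\big(\eps^2/4+\omega(\eps\psi(t))^2\big)^{1/2}\leq G(t)-\tfrac32c,
\]
with $c\in(0,1)$ independent of $\eta$ and $\tau$. Hence
\begin{equation}\label{Etent2}
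d_u(x,z)\leq\Gamma(\rho_x(z))-c\Delta\leq\Gamma(R)-c\,(R-f(z)).
\end{equation}

\medskip
\textbf{Step 3:} \emph{the limit $\tau\to0$.}
Fix $\eta$. Under the convergence $(\tau^{-1}A,y)\to Y$, the functions $(f-R)/\tau$ tend to $g_\eta=\min(h,\phi_\eta)$, where
\[
\phi_\eta(s,w)=\phi^1(s-S,w)-\eta|w|.
\]
By Lemma \ref{Lconv}, the spaces $(\tau\omega_0)^{-1}A_u$, pointed at $y$, converge to $Y_{g_\eta}$. In particular, this space is non-negatively curved.

Let $z_\tau$ be a farthest point from $x$ in $A_u$ carrying a critical family of at most $m$ segments to $x$. We have $g_\eta(S,0)=-1$. So, for small $\tau$, some point satisfies $f\geq R-2\tau$, and (\ref{Etent}) gives
\[
d_u(x,z_\tau)\geq\Gamma(R)-2G(R)\tau.
\]
By (\ref{Etent}) again, $\rho_x(z_\tau)\to R$. Since $F_x=\{y\}$, it follows that $z_\tau\to y$. Now (\ref{Etent2}) yields
\[
f(z_\tau)\geq R-K\tau,\qquad K=2G(R)/c,
\]
and $K$ does not depend on $\eta$. In particular $\ell(z_\tau)\geq-K\tau$. Up to an error $O(\tau)$, the function $\ell$ equals $\min(q_+\ell_+,q_-\ell_-)+\eta\ell_0$, which vanishes at $y$ and has negative differential on $\Sigma_y$. Consequently $d(y,z_\tau)=O(\tau)$.

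Along a subsequence, $z_\tau$ converges to a point $z^\eta\in Y$, and the functions
\[
\frac{d_u(x,\cdot)-\Gamma(R)}{\tau\omega_0}
\]
converge to a $1$-Lipschitz function $b_\eta$ on $Y_{g_\eta}$. By (\ref{Etent}), $\mu g_\eta\leq b_\eta\leq\mu h$. Segments to $x$ subconverge to descending rays. So $b_\eta$ is a potential for $(h,\phi_\eta)$. The point $z^\eta$ maximizes $b_\eta$, satisfies $g_\eta(z^\eta)\geq-K$, and carries a critical family of at most $m$ descending rays.

\medskip
\textbf{Step 4:} \emph{the limit $\eta\to0$.}
Translate the coordinate $s$ so that $(S,0)$ becomes the origin. Then $\phi_\eta=\phi^1-\eta|w|$. By (\ref{Econe}) and $S=\eta^{-2}$, for small $\eta$ we have $h=h_*$ on the ball of radius $2K/\eta$ about the new origin. Write $z^\eta=(s_\eta,w_\eta)$. From $\phi_\eta(z^\eta)\geq-K$ we get
\[
|s_\eta|\leq K/q_-,\qquad\lambda_\eta:=1+\eta|w_\eta|\leq K.
\]

We use Lemma \ref{Lcomp} twice. First, $b_\eta=b^1+O(\eta)$ on each fixed bounded set, so $b_\eta(z^\eta)\geq-M-O(\eta)$. Second, $\phi_\eta-\phi^{\lambda_\eta}=\eta(|w_\eta|-|w|)$ is $\eta$-Lipschitz and vanishes at $z^\eta$, where $h-\phi_\eta\leq K$. So
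\[
b_\eta(z^\eta)\leq b^{\lambda_\eta}(z^\eta)+O(\eta)\leq-M(1+\eta|w_\eta|)+O(\eta).
\]
Comparing the two estimates, we see that $w_\eta$ stays bounded.

A subsequence of $z^\eta$ therefore converges, and its limit is a maximum point of $b^1$. By Lemma \ref{Lconv}, the spaces $Y_{g_\eta}$ converge to $Y_g$, with $g=\min(h_*,\phi^1)$. The critical families at $z^\eta$ subconverge to a critical family of at most $m$ descending rays of $b^1$. This contradicts Lemma \ref{Lmod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tseg}]
The conclusion of Lemma \ref{Lsplit} means that the origin is interior to the convex hull of the projections of the $\xi_i$ to the Euclidean factor. If there are at most $\rk(y)+1$ segments, it follows that there are exactly $\rk(y)+1$, and that the projections are the vertices of a simplex.

\medskip
\textbf{Case 1:} $\B=\A^n(\kappa)$, $\kappa\neq0$.
The boundaries of the closed sets $\Cr_m$ are nowhere dense. By Lemma \ref{LKU} and Theorems \ref{Tfar} and \ref{Tup}, for most $A$ and most $x\in A$ the pair $(A,x)$ lies on none of these boundaries, $F_x=\{y\}$, and at most $\rk(y)+1$ segments join $y$ to $x$. Let $m$ be the least integer with $(A,x)\in\Cr_m$. Then $(A,x)$ is interior to $\Cr_m$. So is its image under a homothety of ratio close to $1$, and we can choose the ratio so that the new space lies in $\B^\circ$. Apply Lemma \ref{Lsplit} to this image; its conclusion is invariant under homotheties.

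\medskip
\textbf{Case 2:} $\B=\Sm^n(\kappa)$.
We show that $\Cr_n$ is nowhere dense. If not, let $m\leq n$ be the least integer such that $\Cr_m$ has interior points. The set $\mathcal{O}=\operatorname{int}\Cr_m\setminus\Cr_{m-1}$ is open and non-empty, so it contains a pair $(X,x)$ with $X\in\mathcal{R}^n(\kappa)$.

Consider the smooth metrics on the manifold $X$ that have curvature greater than $\kappa$ and keep the pair in $\mathcal{O}$. They form a non-empty open set for the $C^\infty$ topology, hence a Baire space. For each $\eps>0$, the conditions
\[
x\notin T_1(X,\eps),\qquad(\{x\}\times X)\cap Q_{n+1}(X,\eps)=\varnothing
\]
are open in this space. They are dense by Lemma \ref{Ltr}, whose deformations are smooth here. So, for one of these metrics, $x$ has a unique farthest point and is joined to it by at most $n+1$ segments. By Lemma \ref{Lsplit}, their directions are the vertices of an $n$-simplex with the origin in its interior. No $n$ of them form a critical family, contrary to $\mathcal{O}\subset\Cr_n$.

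Thus, for most $A$ and most $x$, we have $(A,x)\notin\Cr_n$ and $F_x=\{y\}$, and at most $\rk(y)+1$ segments join $y$ to $x$. These segments form a critical family, so there are exactly $n+1$ of them and $\rk(y)=n$. The origin of $T_y=\R^n$ lies in the convex hull of their directions, but not in the convex hull of any $n$ of them. By Carath\'eodory's theorem, the directions span an $n$-simplex with the origin in its interior.
\end{proof}

\begin{remark}\label{Rzero}
For $n\geq3$ there is a non-empty open subset of $\A^n(1)$, each space of which contains a non-empty open set of points whose unique farthest point has rank zero.
\end{remark}

Indeed, let $A\in\A^n(1)$ be close to the spherical suspension over the round $\R P^{n-1}$. By Lemma \ref{Lstab}, a point $y\in A$ close to one pole has a neighborhood homeomorphic to the cone over $\R P^{n-1}$, with $y$ as its tip. So $\Sigma_y$ has fundamental group $\mathbb{Z}/2$, and is not a suspension. A space with curvature at least $1$ and diameter greater than $\pi/2$ is homeomorphic to a suspension \cite{Per}. Hence $\operatorname{diam}\Sigma_y\leq\pi/2$ and $\rk(y)=0$.

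The points $x$ with $d(x,y)>\pi/2$ form a non-empty open set. For such $x$ and any $z\neq y$, hinge comparison at $y$ gives
\[
\cos d(x,z)\geq\cos d(x,y)\cos d(y,z)>\cos d(x,y),
\]
so $F_x=\{y\}$. By Theorem \ref{Tseg}, on most of these spaces, most of these points are joined to their farthest point by a single segment.

\end{document}
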